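# Certifying Every Graph State with Uniform Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** A uniform measurement reads out all qubits along one common axis, so it needs no local control. Mao, Wang, Gu and Li showed that such measurements certify bipartite graph states with even degrees on one side, but the cluster chain of even length remained open. We prove that every graph state is uniformly certifiable, with no condition on the graph and no promise on the prepared state. The proof rests on an algebraic criterion that also covers all pure states outside a set of measure zero. We then give an explicit protocol for a class of bounded-degree graphs that contains the previously known families, as well as chains and rings of either parity. It rejects $N$-qubit states of infidelity $\epsilon$ with $O(N/\epsilon^2)$ samples and accepts infidelities up to order $\epsilon/N$. The earlier guarantees were $O(N^4/\epsilon^4)$ and $\epsilon^2/N^2$. Finally, we disprove the conjecture that uniform certifiability among pure states implies certifiability among all states.

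## Introduction

In arrays of atoms or ions, one pulse can rotate the whole register and one image can read out every site. Giving different qubits different measurement bases is much more demanding. It is therefore natural to ask which states can be certified when all qubits must share a basis.

Standard protocols do not answer this question. Graph states can be verified with a size-independent number of samples [1], and the optimal efficiency is now known [2], but these tests use site-dependent Pauli bases. Single-qubit measurements certify almost all states [3], even with a constant number of samples [4], and adaptive ones certify every pure state [5]. Each of these schemes treats at least one qubit differently from the others.

The observables accessible under global rotations were identified by Van Kirk, Cotler, Huang and Lukin [6]. Certification in this setting was introduced by Mao, Wang, Gu and Li [7], whose results are, to our knowledge, the strongest available. They treat product states, CSS states, bipartite graph states with even degrees on one side, and related lattices. Their graph-state argument starts from a stabilizer made only of $X$ operators. Many graphs have no such stabilizer. For the simplest example, the chain of even length, Ref. [7] needs a promise that the prepared state is a stabilizer state.

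In this paper we remove every condition on the graph (Theorem 1). We also enlarge the family that can be certified efficiently, and improve both the sample cost and the noise tolerance (Theorem 2). Theorem 1 does not control how the cost grows with the system size. Our polynomial bounds apply to the graphs of Theorem 2.

We first reduce certification to finding a witness and give a criterion for a witness to exist. After two examples we turn to graph states. The longer proofs are in the Supplementary Materials.

## Quantum state certification

We receive independent copies of an arbitrary $N$-qubit state $\rho$ and must decide whether its fidelity $F=\langle\psi|\rho|\psi\rangle$ with a known target is close to one. We call a Hermitian operator $W$ a *witness* for $\psi$ if
$$W|\psi\rangle=0,\qquad W\succeq 1-|\psi\rangle\langle\psi| .$$
Its expectation value bounds the infidelity from both sides:
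$$1-F\le\langle W\rangle\le\|W\|\,(1-F).\tag{1}$$
In particular, any measurements that determine $\langle W\rangle$ single out $\psi$ among all density matrices. In general, a witness is a stronger conclusion than uniqueness among all states [8], which in turn is stronger than uniqueness among pure states [9].

## Uniform measurements

Let $V$ be the set of qubits. A uniform measurement along the axis $\mathbf n$ measures $\mathbf n\cdot\boldsymbol\sigma$ on each qubit and records all $N$ outcomes.

**Definition 1.** Let $\mathcal U$ be the real span of the operators $\bigotimes_{i\in I}\mathbf n\cdot\boldsymbol\sigma_i$, over all axes $\mathbf n$ and all $I\subseteq V$. Equivalently, $\mathcal U$ is spanned by the outcome projectors of uniform measurements. A witness in $\mathcal U$ is a *uniform witness*.

We use two known facts [6, 7, 10].

**Lemma 1.** (a) A Hermitian operator that acts on a set $I$ and commutes with all permutations of $I$ lies in $\mathcal U$. (b) An element of $\mathcal U$ acting on at most $L$ qubits is a sum of observables on those qubits, each measured along one of the $\binom{L+2}{2}$ axes $\mathbf n\propto(a,b,c)$, where $a,b,c$ are nonnegative integers with sum $L$.

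*Proof.* As a polynomial in $\mathbf n$, the coefficients of $(\mathbf n\cdot\boldsymbol\sigma)^{\otimes J}$ are the sums of all Pauli strings with support $J$ and given numbers of $X$, $Y$ and $Z$. Sorting a Pauli expansion by support gives (a). A homogeneous polynomial of degree at most $L$ is recovered by Lagrange interpolation on the triangular grid $a+b+c=L$, which gives (b). ∎

Our criterion is stated in terms of amplitudes. Identify bit strings with subsets $x\subseteq V$. For a vector $\chi$ and a subset $s$, define
$$\chi_s(z,w)=\sum_{x\subseteq V}\chi(x)\,z^{|x\setminus s|}(-w)^{|s\setminus x|}.\tag{2}$$
The bras $\langle0|+z\langle1|$ and $\langle1|-\bar z\langle0|$ are orthogonal. Hence $(1+|z|^2)^{-N/2}\chi_s(z,\bar z)$ is the amplitude of the outcome $s$ in a uniform measurement whose axis is labelled by $z\in\mathbb C$.

For $s=\emptyset$ we obtain $P(z)=\sum_x\psi(x)z^{|x|}$, the Majorana polynomial [11] of the permutation-symmetric component of $\psi$. Its zeros are a classical tool for reconstructing a single spin [12]. Here the other outcomes $s$ let us reach the rest of the Hilbert space. A bar over a polynomial will denote conjugation of its coefficients.

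**Proposition 1.** Suppose that $P\ne0$ and that $\psi$ has no uniform witness. Then there is a set $s$ of size $j$, with $1\le j\le N/2$, such that
$$\psi_s(z,w)=g(z)\,k(z,w),\qquad k(z,w)+\bar k(w,z)=c\,(1+zw)^j.\tag{3}$$
Here $c$ is real, $g\neq0$ is a polynomial of degree at most $N-2j$, and $k$ is a polynomial of degree at most $j$ in each variable. If $\psi$ is real, $g$ and $k$ can be chosen real.

To certify a state with $P\neq0$, it therefore suffices to rule out the factorization (3).

## Elementary examples

**Example 1.** The two-qubit state stabilized by $X_1Z_2$ and $-Z_1X_2$ is not uniformly certifiable [7]. Its amplitudes on $\emptyset,\{1\},\{2\},\{1,2\}$ are proportional to $1,1,-1,1$. Thus $\psi_{\{1\}}=1+zw+z-w$, which satisfies (3) with $g=1$ and $c=2$. This state differs from a graph state by a single $Z$ gate, so any proof for all graph states must be sensitive to signs.

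**Example 2.** Generic states admit no such factorization.

**Corollary 1.** If $P$ has $N$ nonzero roots, counted with multiplicity, and no two of them satisfy $z_1\bar z_0=-1$, then $\psi$ has a uniform witness. In particular, for every $N$, all pure states outside a set of Haar measure zero have one.

Geometrically, the condition says that no two Majorana stars are antipodal.

*Proof.* Suppose (3) holds. By (2), $P(z)=z^jg(z)k(z,-1/z)$. Since $\deg g<N$, some root $z_0$ of $P$ satisfies $k(z_0,-1/z_0)=0$. The second identity in (3) then gives $\bar k(-1/z_0,z_0)=0$. Conjugating, we get $k(z_1,-1/z_1)=0$ for $z_1=-1/\bar z_0$. Hence $P(z_1)=0$, a contradiction.

The hypothesis holds whenever $\psi(\emptyset)$, $\psi(V)$ and the resultant of $P(z)$ and $z^N\bar P(-1/z)$ are all nonzero. Their product is a polynomial in the real and imaginary parts of $\psi$. It is nonzero at $|+\rangle^{\otimes N}$, where $P\propto(1+z)^N$, so its zero set has measure zero. ∎

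## Graph states

Let $G$ be a simple graph on $V$, and let $e(x)$ count the edges inside $x$. The graph state $\psi_G$ has amplitudes $2^{-N/2}(-1)^{e(x)}$. Its stabilizer generators are $K_v=X_v\prod_{u\sim v}Z_u$. We certify it with the following median-of-means test.

> **Algorithm 1: Certification from a uniform witness**
>
> **Input:** copies of $\rho$; parameters $\epsilon\in(0,1]$ and $\delta\in(0,1/2]$; a batch size $M$; a witness $W=\sum_\ell O_\ell$, where each $O_\ell$ is measured along a single axis.
>
> 1. In one round, measure each $O_\ell$ on a fresh copy and add the results to obtain $\xi$.
> 2. Average $\xi$ over $M$ rounds. The batch passes if the average is below $\epsilon/2$.
> 3. Run $\lceil8\ln(1/\delta)\rceil$ batches. Output **Certified** if a majority pass, and **Failed** otherwise.

**Theorem 1.** Every graph state has a uniform witness. Consequently, for each $N$ there is a constant $C_N$ such that the following holds for every graph on $N$ vertices. With at most $\binom{N+2}{2}$ axes and $C_N\epsilon^{-2}\log(1/\delta)$ samples, Algorithm 1 outputs Certified if $F\ge1-\epsilon/C_N$ and Failed if $F\le1-\epsilon$, each with probability at least $1-\delta$.

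Corollary 1 does not suffice here, because even the single edge has antipodal stars. The proof instead uses the arithmetic of the signs $(-1)^{e(x)}$. Reducing (3) modulo 4 forces $j$ to be a power of two. Comparing extreme coefficients then excludes multiples of four, and also $j=1$ and $j=2$.

Theorem 1 covers the even chain and cluster states of every shape and dimension. It also confirms Conjecture 1 of Ref. [7], that a stabilizer promise can be dropped, for all graph-state targets.

For an efficient protocol we construct the witness explicitly. Fix a set $S\subseteq V$, possibly empty, in which every vertex of $G$ has an even number of neighbors.

**Definition 2.** A vertex $a$ is an *anchor* if one of the following holds:

1. Every edge at $a$ has exactly one endpoint in $S$.
2. There is an induced path $a,u,v,b$ whose inner vertices $u,v$ have degree two in $G$.

**Theorem 2.** Let $G$ be triangle-free with maximum degree $\Delta$, and let every vertex lie within distance $R$ of an anchor. Put $L=\max(4,\Delta+1)$. There are an explicit uniform witness and a constant $C=C(\Delta,R)$ such that the following holds. With at most $\binom{L+2}{2}$ axes and
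$$T\le C\,\frac{N}{\epsilon^{2}}\log\frac1\delta$$
samples, Algorithm 1 outputs Certified if $F\ge1-\epsilon/(CN)$ and Failed if $F\le1-\epsilon$, each with probability at least $1-\delta$.

The theorem applies to the following bounded-degree families.

| Graph | $S$ | $R$ |
|---|---|---|
| Bipartite, with even degrees on one side | the other side | 0 |
| Rectangular lattice with both sides odd | sites with both coordinates odd | 2 |
| Any chain with $N\ge4$ or ring with $N\ge5$ | $\emptyset$ | 1 |
| Any graph with two vertices inserted on each edge | $\emptyset$ | 1 |

The first two rows are families from Ref. [7], and the last two are new.

To compare the guarantees, recall that the theorem of Ref. [7] separates $F>1-\epsilon'$ from $F<1-8N\sqrt{\epsilon'}$ with $O(1/\epsilon'^2)$ samples. At rejection threshold $\epsilon=8N\sqrt{\epsilon'}$, it uses $O(N^4/\epsilon^4)$ samples and accepts infidelity $\epsilon^2/(64N^2)$. Theorem 2 gains a factor of order $N^3/\epsilon^2$ in samples and $N/\epsilon$ in tolerance. For chains, the price is up to 15 axes in place of three.

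Anchors of the first kind use the mechanism of Ref. [7], in which a known stabilizer suppresses the unwanted terms that anticommute with it. Anchors of the second kind use a new four-qubit inequality that certifies the stabilizer $Z_aY_uY_vZ_b$ locally. For chains and rings the witness then contains only correlators of at most four qubits, and no global parity is needed.

## Discussions and conclusions

Local addressing is never necessary to identify a graph state, and it is unnecessary for almost every pure state. For chains, rings and the other graphs of Theorem 2, the sample cost without it is at most linear in the system size.

The exceptional states can behave in a subtle way. Conjecture 2 of Ref. [7] proposes that a state determined by uniform measurements among pure states is determined among all states. The Supplementary Materials give six-qubit counterexamples. They have $P=0$, so they lie outside the scope of Proposition 1.

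Two quantitative questions remain open. First, the witness of Theorem 1 comes from convex duality, and we do not know whether $C_N$ can be taken polynomial in $N$. Second, we have no lower bound matching Theorem 2. The size-independent cost available with local addressing [1, 2] might also be attainable without it.

---

# Supplementary Materials

Throughout, $[\chi]$ denotes $|\chi\rangle\langle\chi|$ for a vector $\chi$ that need not be normalized.

## Proof of the factorization criterion

We need two lemmas. The first is a standard separation argument.

**Lemma S1.** If $\psi$ has no uniform witness, there are a vector $h$ and a nonempty finite family of nonzero vectors $\phi^a\perp\psi$ such that
$$B=|\psi\rangle\langle h|+|h\rangle\langle\psi|-\sum_a[\phi^a]$$
is Hilbert–Schmidt orthogonal to $\mathcal U$. If $\psi$ is real, all these vectors can be chosen real.

*Proof.* Let $\mathcal H_0$ be the space of Hermitian operators that annihilate $\psi$. By assumption, the subspace $\mathcal U\cap\mathcal H_0$ misses the open cone in $\mathcal H_0$ of operators that are positive definite on $\psi^\perp$. A separating hyperplane gives a nonzero $\tau\succeq0$ in $\mathcal H_0$ with
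$$\tau\in(\mathcal U\cap\mathcal H_0)^\perp=\mathcal U^\perp+\mathcal H_0^\perp .$$
The elements of $\mathcal H_0^\perp$ have the form $|\psi\rangle\langle h|+|h\rangle\langle\psi|$. Writing $\tau=\sum_a[\phi^a]$ proves the first claim.

Complex conjugation preserves $\mathcal U$, since it only reflects $n_y$. For real $\psi$ we may therefore replace $h$ and $\tau$ by their real parts. The real part of $\tau$ is positive semidefinite and has the same nonzero trace. ∎

**Lemma S2.** If $\chi_t=0$ for all $|t|<j$, then every $s$ of size $j$ satisfies $\chi_s(z,w)=(1+zw)^jg(z)$, where $g=0$ or $\deg g\le N-2j$.

*Proof.* Let $\hat\chi(z_1,\dots,z_N)=\sum_x\chi(x)\prod_{i\in x}z_i$. Let $g_t(z)$ be its mixed derivative in the variables indexed by $t$, evaluated at $(z,\dots,z)$.

By (2), $\chi_s$ equals $(-w)^{|s|}\hat\chi$ evaluated at $z_i=-1/w$ for $i\in s$ and $z_i=z$ otherwise. Since $\hat\chi$ is affine in each variable, Taylor expansion gives, for every $s$,
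$$\chi_s(z,w)=\sum_{t\subseteq s}(-w)^{|s|-|t|}(1+zw)^{|t|}g_t(z).$$
By induction on $|t|$, the hypothesis implies $g_t=0$ for $|t|<j$. For $|s|=j$ only the term $t=s$ remains. The degree bound follows from $\deg_z\chi_s\le N-j$. ∎

**Proof of Proposition 1.** Take $B$ from Lemma S1. It is orthogonal to every outcome projector, so
$$2\operatorname{Re}\Big(\psi_s(z,\bar z)\,\overline{h_s(z,\bar z)}\Big)=\sum_a|\phi^a_s(z,\bar z)|^2\qquad\text{for all }s\text{ and }z.\tag{S1}$$
A polynomial identity in $(z,\bar z)$ remains true when $\bar z$ is replaced by an independent variable $w$.

*Step 1: remove the symmetric components.* For $s=\emptyset$, regard the polynomials as column vectors of coefficients. Then (S1) reads
$$Ph_\emptyset^\dagger+h_\emptyset P^\dagger=\sum_a\phi^a_\emptyset(\phi^a_\emptyset)^\dagger .$$
Testing on vectors orthogonal to $P$ shows that $\phi^a_\emptyset=\lambda_aP$ for some scalars $\lambda_a$. Replace $\phi^a$ by $\phi^a-\lambda_a\psi$, which is still nonzero. This changes $\sum_a[\phi^a]$ by an element of $\mathcal H_0^\perp$, which we absorb into $h$ so that $B$ is unchanged.

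Now $Ph_\emptyset^\dagger+h_\emptyset P^\dagger=0$. Since $P\neq0$, this forces $h_\emptyset=i\mu P$ with $\mu$ real. Subtracting $i\mu\psi$ from $h$ again leaves $B$ unchanged. We may thus assume that $h_\emptyset=0$ and all $\phi^a_\emptyset=0$. In the real case the $\lambda_a$ are real and $\mu=0$, so the vectors stay real.

*Step 2: pass to the first nonzero level.* Because $\chi_s(0,0)=\chi(s)$, some $\phi^a_s$ is nonzero. Choose a set $s$ of minimal size $j$ for which $h_s$ or some $\phi^a_s$ is nonzero. Step 1 gives $j\ge1$. By Lemma S2,
$$h_s=(1+zw)^jg(z),\qquad\phi^a_s=(1+zw)^jg_a(z),$$
where $g$ and the $g_a$ have degree at most $N-2j$. In particular $j\le N/2$. With $f=\psi_s$, Eq. (S1) becomes
$$f(z,w)\,\bar g(w)+g(z)\,\bar f(w,z)=(1+zw)^j\sum_ag_a(z)\,\bar g_a(w).\tag{S2}$$
If $g$ were zero, setting $w=\bar z$ would make every $g_a$ zero, contrary to the choice of $s$. So $g\ne0$.

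*Step 3: $g$ divides $f$ and every $g_a$.* Let $z_0$ be a root of $g$. At $(z,w)=(z_0,\bar z_0)$, Eq. (S2) gives $g_a(z_0)=0$ for all $a$. At $z=z_0$ with $w$ arbitrary, it then gives $f(z_0,w)\bar g(w)=0$, so $f(z_0,w)$ vanishes identically.

Thus $z-z_0$ divides $f$, $g$ and all $g_a$. Dividing (S2) by $(z-z_0)(w-\bar z_0)$ shows that the quotients satisfy an identity of the same form. Induction on $\deg g$ yields polynomials $k$ and $r_a$ with $f=gk$, $g_a=gr_a$ and
$$k(z,w)+\bar k(w,z)=(1+zw)^j\sum_ar_a(z)\,\bar r_a(w).$$

*Step 4: the $r_a$ are constant.* We have $\deg_wk\le j$, so the left side contains no monomial $(zw)^i$ with $i>j$. If the largest degree among the $r_a$ were $d>0$, the right side would contain $(zw)^{j+d}$ with a positive coefficient. Hence the sum over $a$ is a real constant $c$.

Finally, $k(z,w)=c(1+zw)^j-\bar k(w,z)$ has degree at most $j$ in $z$. If $f$ and $g$ are real, so is $k$. ∎

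## Proof of Theorem 1

Drop the normalization and write $\psi(x)=(-1)^{e(x)}$. Then $P(0)=1$, so $P\neq0$. Suppose there is no uniform witness, and take $s$, $j$ and real $g$, $k$ from Proposition 1. Put
$$f=\psi_s,\qquad\eta=\psi(s)=\pm1,\qquad m=\text{number of edges between }s\text{ and }V\setminus s .$$
Since $f(0,0)=\eta\neq0$, we can rescale $g$ and $k$ so that $g(0)=1$. Then $k(0,0)=\eta$, and
$$k(z,w)+k(w,z)=2\eta\,(1+zw)^j.\tag{S3}$$

Let $f_{ab}$ and $k_{ab}$ be the coefficients of $z^aw^b$. Equation (S3) says that
$$k_{aa}=\eta\binom ja,\qquad k_{ab}=-k_{ba}\quad(a\neq b).\tag{S4}$$
Let $\gamma$ be the coefficient of $z^{N-2j}$ in $g$. The identity $f=gk$ and the degree bounds give
$$f_{0b}=k_{0b},\qquad f_{1b}=k_{1b}+g'(0)k_{0b},\qquad f_{N-j,b}=\gamma k_{jb}.\tag{S5}$$
In particular, each minor $f_{0b}f_{1b'}-f_{0b'}f_{1b}$ equals the corresponding minor of $k$. Also $\gamma\ne0$, because $f_{N-j,0}=\psi(V)\neq0$.

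*Step 1: $m$ is odd.* The four corner coefficients of $f$ are
$$f_{00}=\psi(s),\quad f_{0j}=(-1)^j,\quad f_{N-j,0}=\psi(V),\quad f_{N-j,j}=(-1)^j\psi(V\setminus s).$$
Their product is $(-1)^m$, since $e(V)=e(s)+e(V\setminus s)+m$. By (S4) and (S5), the same product equals
$$\gamma^2k_{00}k_{jj}k_{0j}k_{j0}=-\gamma^2k_{0j}^2<0 .$$
Hence $m$ is odd.

*Step 2: $j$ is not a multiple of four.* Let $A$ be the adjacency matrix, and set $\sigma_v=(-1)^{\sum_{u\in s}A_{uv}}$. For $u\in s$ and $v\notin s$,
$$\psi(s\setminus u)=\eta\sigma_u,\qquad\psi(s\cup v)=\eta\sigma_v,\qquad\psi\big((s\setminus u)\cup v\big)=\eta\sigma_u\sigma_v(-1)^{A_{uv}}.$$
It follows that
$$f_{00}f_{11}-f_{01}f_{10}=\sum_{u\in s,\,v\notin s}\sigma_u\sigma_v\big(1-(-1)^{A_{uv}}\big).$$
By (S4), the same minor of $k$ is $j+k_{01}^2$, where $k_{01}=-\eta\sum_{u\in s}\sigma_u$. Therefore
$$2\sum_{u\in s,\,v\notin s}A_{uv}\sigma_u\sigma_v=j+\Big(\sum_{u\in s}\sigma_u\Big)^2.\tag{S6}$$
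The left side is twice a sum of $m$ signs, so it is $2$ modulo $4$. If $4$ divided $j$, the right side would be $0$ modulo $4$.

*Step 3: $j$ is a power of two.* We work with formal power series. Put
$$p=\frac z{1+z},\qquad q=\frac w{1+w},$$
so that $\mathbb Z[[z,w]]=\mathbb Z[[p,q]]$.

By (S3), $k(z,0)=2\eta-f(0,z)$ has integer coefficients and constant term $\pm1$. Hence $g=f(z,0)/k(z,0)$ is a unit of $\mathbb Z[[z]]$. So $r(p)=(1+z)^{N-2j}/g(z)$ lies in $\mathbb Z[[p]]$, and $r(0)=1$.

Substituting $x=s\triangle t$ in (2) gives
$$f=\sum_{t\subseteq V}(-1)^{Q(t)}z^{|t\setminus s|}w^{|t\cap s|},\qquad Q(t)=e(s\triangle t)+|t\cap s| .$$
Here $Q$ is an integer multilinear polynomial of degree at most two in the indicator variables $t_v$, and $(-1)^Q\equiv1+2Q\pmod4$.

After division by $(1+z)^{N-j}(1+w)^j$, the weighted sum over $t$ replaces each $t_v$ in a multilinear polynomial by $p$ if $v\notin s$ and by $q$ if $v\in s$. Thus
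$$\Phi(p,q):=\frac{f}{(1+z)^{N-j}(1+w)^j}\equiv1+2\big(a(p)+b(q)+\nu pq\big)\pmod4$$
for some integer polynomials $a,b$ and some integer $\nu$.

We have $k=(1+z)^j(1+w)^j\,r(p)\Phi(p,q)$. Dividing (S3) by $(1+z)^j(1+w)^j$ gives
$$r(p)\Phi(p,q)+r(q)\Phi(q,p)=2\eta\,(1-p-q+2pq)^j .$$
Modulo 2 this says $r(p)\equiv r(q)$, so $r=1+2r_1$ with $r_1\in\mathbb Z[[p]]$. Modulo 4 the two terms $2\nu pq$ cancel. Dividing by 2 and writing $\zeta=r_1+a+b$, we obtain
$$(1+p+q)^j\equiv1+\zeta(p)+\zeta(q)\pmod2 .$$
The right side has no mixed monomials. The coefficient of $p^iq^{j-i}$ on the left is $\binom ji$, so $\binom ji$ is even for all $0<i<j$. By Lucas' theorem, $j$ is a power of two.

*Step 4: the remaining cases.* Steps 2 and 3 leave only $j=1$ and $j=2$.

If $s=\{u\}$, then $\sigma_u=1$, and $\sigma_v=-1$ for each neighbor $v$ of $u$. Equation (S6) reads $-2m=2$, which is impossible.

If $s=\{u,u'\}$, then $\sigma_u=\sigma_{u'}$. The right side of (S6) equals 6, so $m\ge3$. On the other hand, $\deg u+\deg u'=m+2e(s)$ is odd, and so
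$$f_{N-2,1}=-\psi(V)\big((-1)^{\deg u}+(-1)^{\deg u'}\big)=0 .$$
By (S5) and (S4), $k_{21}=k_{12}=0$. Directly from (2),
$$f_{02}=1,\quad f_{01}=-2,\quad f_{12}=N-2,\quad f_{11}=2m-2(N-2).$$
Hence
$$2m=f_{02}f_{11}-f_{01}f_{12}=k_{02}k_{11}-k_{01}k_{12}=2\eta .$$
This contradicts $m\ge3$. Every graph state therefore has a uniform witness.

For the sample bound, decompose the witness by Lemma 1(b) with $L=N$. Then apply Lemma S3 below with $\Lambda=1+\sum_\ell\|O_\ell\|^2$. There are finitely many graphs on $N$ vertices, so one constant $C_N$ serves for all of them. ∎

## Proof of algorithm performance

We begin with the statistical step shared by both theorems.

**Lemma S3.** Suppose that $\operatorname{Var}\xi\le\Lambda(1+\langle W\rangle)$ for all $\rho$, and take $M=\lceil128\Lambda/\epsilon^2\rceil$. Then Algorithm 1 outputs Certified if $1-F\le\epsilon/(4\|W\|)$ and Failed if $1-F\ge\epsilon$, each with probability at least $1-\delta$.

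*Proof.* Let $\omega=\mathbb E\xi=\langle W\rangle$. By (1), $\omega\le\epsilon/4$ in the first case and $\omega\ge\epsilon$ in the second. A batch is therefore correct if its average differs from $\omega$ by less than $\max(\omega,\epsilon)/4$. By Chebyshev's inequality, this fails with probability at most
$$\frac{16\Lambda(1+\omega)}{M\max(\omega,\epsilon)^2}\le\frac{32\Lambda}{M\epsilon^2}\le\frac14 .$$
By Hoeffding's inequality, the majority vote over $n$ batches errs with probability at most $e^{-n/8}\le\delta$. ∎

The next lemma handles anchors of the second kind.

**Lemma S4.** There is a four-qubit operator $\Omega\in\mathcal U$ that annihilates the joint $+1$ eigenspace $\mathcal C$ of $Z_1X_2Z_3$ and $Z_2X_3Z_4$, and satisfies
$$\Omega\succeq\tfrac12(1-Z_1Y_2Y_3Z_4).$$

*Proof.* Use the Bell states
$$\mathsf x=\tfrac{|00\rangle-|11\rangle}{\sqrt2},\quad\mathsf y=\tfrac{|00\rangle+|11\rangle}{\sqrt2},\quad\mathsf z=\tfrac{|01\rangle+|10\rangle}{\sqrt2},\quad\mathsf s=\tfrac{|01\rangle-|10\rangle}{\sqrt2}.$$
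They satisfy $\frac12(1-YY)=[\mathsf y]+[\mathsf s]$ and $\frac12(1-ZZ)=[\mathsf z]+[\mathsf s]$. In a product such as $\mathsf{xy}$, the first factor is on qubits $(1,4)$ and the second is on qubits $(2,3)$.

The states $\mathsf e_\pm=(\mathsf x\pm\mathsf z)/\sqrt2$ have $X\otimes Z=Z\otimes X=\pm1$. The space $\mathcal C$ is spanned by $|00\rangle\mathsf e_+$, $|11\rangle\mathsf e_-$ and two vectors with $Z_1Z_4=Y_2Y_3=-1$. Hence
$$\mathcal C\subseteq\operatorname{span}\{\mathsf{xx}+\mathsf{yz},\ \mathsf{xz}+\mathsf{yx},\ \mathsf{zy},\ \mathsf{zs},\ \mathsf{sy},\ \mathsf{ss}\}.\tag{S7}$$
We use three groups of operators. All lie in $\mathcal U$, and all annihilate the right side of (S7).

(i) The singlet projectors $[\mathsf s]_{14}$ and $[\mathsf s]_{23}$ lie in $\mathcal U$ by Lemma 1(a). So do
$$\begin{aligned}
A_1&=\tfrac12(Y_2Y_3-Z_1Z_4)\\&=[\mathsf{zx}]+[\mathsf{zz}]+[\mathsf{sx}]+[\mathsf{sz}]-[\mathsf{xy}]-[\mathsf{yy}]-[\mathsf{xs}]-[\mathsf{ys}],\\
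A_2&=[\mathsf s]_{23}-\tfrac14(1-Z_1Z_4)(1-Z_2Z_3)=[\mathsf{xs}]+[\mathsf{ys}]-[\mathsf{zz}]-[\mathsf{sz}],\\
A_3&=\tfrac14(1-Y_1Y_4)(1-Y_2Y_3)-[\mathsf s]_{14}=[\mathsf{yy}]+[\mathsf{ys}]-[\mathsf{sx}]-[\mathsf{sz}].
\end{aligned}$$

(ii) The three-qubit operator $\Gamma=\frac18(1-XZZ)(1-ZXZ)(1-ZZX)$ is permutation invariant. It projects onto $(|1\rangle\mathsf e_+-|0\rangle\mathsf e_-)/\sqrt2$. Thus $2(\Gamma_{123}+\Gamma_{234})$ is the sum of $[\chi]$ over the four vectors
$$|10\rangle\mathsf e_+-|00\rangle\mathsf e_-,\quad|01\rangle\mathsf e_+-|00\rangle\mathsf e_-,\quad|11\rangle\mathsf e_+-|01\rangle\mathsf e_-,\quad|11\rangle\mathsf e_+-|10\rangle\mathsf e_- .$$
Put $\alpha=\mathsf{zx}+\mathsf{xz}-\mathsf{yx}$ and $\beta=\mathsf{zz}-\mathsf{xx}+\mathsf{yz}$. Take the sum and difference of the first two vectors, and of the last two, each divided by $\sqrt2$. Up to signs, the results are $(\alpha\pm\beta)/\sqrt2$ and $\mathsf{se}_\pm$. Hence
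$$2(\Gamma_{123}+\Gamma_{234})=[\alpha]+[\beta]+[\mathsf{sx}]+[\mathsf{sz}].$$

(iii) The amplitudes of $\mathsf{xy}+\mathsf{yx}$, $\mathsf{xz}+\mathsf{zx}$ and $\mathsf{yy}+\mathsf{zz}$ depend only on the Hamming weight. So $\mu=\mathsf{xy}-\alpha$ and $\nu=\mathsf{yy}+\mathsf{zz}$ are permutation-invariant vectors, and $[\mu],[\nu]\in\mathcal U$.

Now expand the operator to be bounded:
$$\begin{aligned}\tfrac12(1-Z_1Y_2Y_3Z_4)&=A_1+2\big([\mathsf{xy}]+[\mathsf{yy}]+[\mathsf{xs}]+[\mathsf{ys}]\big)\\&=A_1+2A_2+2\big([\mathsf{xy}]+[\mathsf{yy}]+[\mathsf{zz}]+[\mathsf{sz}]\big).\end{aligned}$$
Apply, in this order,
$$[\mathsf{xy}]\preceq2[\mu]+2[\alpha],\qquad[\mathsf{zz}]\preceq2[\nu]+2[\mathsf{yy}],\qquad[\mathsf{yy}]\preceq A_3+[\mathsf{sx}]+[\mathsf{sz}].$$
This gives the upper bound $A_1+2A_2+6A_3+4[\mu]+4[\nu]+4[\alpha]+6[\mathsf{sx}]+8[\mathsf{sz}]$. By (ii), we may take
$$\Omega=A_1+2A_2+6A_3+4[\mu]+4[\nu]+16(\Gamma_{123}+\Gamma_{234}).\qquad∎$$

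We return to the graph $G$. For $I\subseteq V$, write
$$Z_I=\prod_{v\in I}Z_v,\qquad\Pi_I=\tfrac12\Big(1-\prod_{v\in I}K_v\Big),\qquad\Pi_v=\Pi_{\{v\}}.$$
The parent Hamiltonian $H=\sum_v\Pi_v$ satisfies $H\succeq1-[\psi_G]$. By the choice of $S$, we have $\prod_{v\in S}K_v=\pm\prod_{v\in S}X_v$. So $\Pi_S$ is measured along the $x$ axis.

Let $\mathcal N[v]$ be the closed neighborhood of $v$. For adjacent $u$ and $v$, put $D(u,v)=\mathcal N[u]\triangle\mathcal N[v]$. Then $u\notin D(u,v)$, and $X_uZ_{\mathcal N[v]\setminus u}=K_uZ_{D(u,v)}$. Therefore
$$J_v:=\frac12\Big(1-\sum_{u\in\mathcal N[v]}X_uZ_{\mathcal N[v]\setminus u}+\sum_{u\sim v}Z_{D(u,v)}\Big)=\Pi_v+\sum_{u\sim v}Z_{D(u,v)}\Pi_u .\tag{S8}$$
The first sum is the symmetrized stabilizer of Ref. [7]. The added $Z$ strings keep $J_v$ in $\mathcal U$ and make it annihilate $\psi_G$. This is what removes the square-root loss in tolerance.

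**Lemma S5.** Let $0<\theta\le1$, $v\in V$ and $I\subseteq V$. Suppose that for each neighbor $u$ of $v$, either $|D(u,v)\cap I|$ is odd or $I=\{u\}$. Then
$$\Pi_v\preceq J_v+\theta\sum_{u\sim v}\Pi_u+\frac\Delta\theta\,\Pi_I .$$

*Proof.* Write $D=D(u,v)$. If $|D\cap I|$ is odd, $Z_D$ exchanges the range and the kernel of $\Pi_I$. The Cauchy–Schwarz inequality then gives $-Z_D\preceq\theta(1-\Pi_I)+\Pi_I/\theta$. The projector $\Pi_u$ commutes with both sides, so
$$-Z_D\Pi_u\preceq\theta\Pi_u+\Pi_I/\theta .$$
If $I=\{u\}$, the same bound follows from $-Z_D\Pi_u\preceq\Pi_u$. Sum over $u$ and use (S8). ∎

The last lemma controls the variance.

**Lemma S6.** Let $O=\sum_vo_v$, where each $o_v$ is Hermitian, has norm at most $c$, acts within distance $d$ of $v$, and has zero mean in $\psi_G$. Then $O^2\preceq CN(1+H)$, where $C$ depends only on $c$, $d$ and $\Delta$.

*Proof.* Conjugate by the controlled-$Z$ gates on all edges. Then $\psi_G$ becomes $|+\rangle^{\otimes N}$, each $\Pi_u$ becomes $|-\rangle\langle-|_u$, and $o_v$ acts on the ball $B_v$ of radius $d+1$ around $v$.

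Let $E_v$ project all qubits of $B_v$ onto $|+\rangle$, and put $Q_v=1-E_v$. Then $Q_v\preceq\sum_{u\in B_v}\Pi_u$, and the zero mean gives $E_vo_vE_v=0$. Hence $o_v=a_v+a_v^\dagger$ with
$$a_v=\big(E_v+\tfrac12Q_v\big)o_vQ_v,\qquad a_v^\dagger a_v\preceq c^2Q_v .$$
For $a=\sum_va_v$, this gives $a^\dagger a\preceq N\sum_va_v^\dagger a_v\preceq CNH$.

The difference $aa^\dagger-a^\dagger a$ is a sum of bounded commutators, which vanish unless the two balls overlap. Its norm is therefore at most $CN$. Finally, $O^2\preceq2(a^\dagger a+aa^\dagger)$. ∎

**Proof of Theorem 2.** Let $B(v,r)$ be the ball of radius $r$ around $v$. We claim that if $v$ is at distance $r$ from the set of anchors and $0<\theta\le1$, then
$$\Pi_v\preceq W_v+\lambda_v\Pi_S+\theta\sum_{u\in B(v,r+1)}\Pi_u .\tag{S9}$$
Here $\lambda_v\geq0$, and $W_v$ is a linear combination of at most $r+2$ operators. Each of these is some $J_u$ or a copy of $\Omega$, annihilates $\psi_G$, and acts inside $B(v,r+3)$. All coefficients, including $\lambda_v$, are bounded in terms of $r$, $\theta$ and $\Delta$.

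We prove the claim by induction on $r$, using
$$|D(u,v)\cap I|\equiv|\mathcal N[u]\cap I|+|\mathcal N[v]\cap I|\pmod 2.$$

*Anchors of the first kind.* For every vertex $u$, the number $|\mathcal N[u]\cap S|$ is odd exactly when $u\in S$. Each edge at the anchor has exactly one endpoint in $S$. So Lemma S5 with $I=S$ gives (S9).

*Anchors of the second kind.* Let $a,u,v,b$ be the induced path and take $I=\{u,v\}$. Only $a$ and $b$ have closed neighborhoods that meet $I$ in an odd number of vertices, and they are not adjacent. So Lemma S5 applies at $a$. Since $K_uK_v=Z_aY_uY_vZ_b$, Lemma S4 bounds $\Pi_I$ by a copy of $\Omega$ that annihilates $\psi_G$.

*Inductive step.* Let $v'$ be a neighbor of $v$ at distance $r-1$ from the anchors. Since $G$ is triangle-free, $v'\in D(u,v)$ for every other neighbor $u$ of $v$. Lemma S5 with $I=\{v'\}$ and parameter $\theta/2$ gives
$$\Pi_v\preceq J_v+\frac\theta2\sum_{u\sim v}\Pi_u+\frac{2\Delta}\theta\,\Pi_{v'} .$$
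Inserting (S9) for $v'$ with parameter $\theta^2/(4\Delta)$ proves the claim.

*The witness.* From now on, $C$ denotes constants that depend only on $\Delta$ and $R$. A ball of radius $R+1$ has at most $n_0=(\Delta+1)^{R+1}$ vertices. Take $\theta=1/(2n_0)$ and sum (S9) over $v$. The last terms add up to at most $H/2$. With $\lambda=4\sum_v\lambda_v\le CN$, we obtain
$$W:=2\sum_vW_v+\lambda\Pi_S\ \succeq\ H+\frac\lambda2\,\Pi_S .\tag{S10}$$
So $W$ is a uniform witness, and $\|W\|\le CN$.

*The variance.* Each $W_v$ is built from $Z$ strings and from elements of $\mathcal U$ on at most $L$ qubits. The axes of Lemma 1(b) include $x$ and $z$. Hence $2W_v=\sum_{\mathbf n}o_{v,\mathbf n}$ over these axes, where $o_{v,\mathbf n}$ is measured along $\mathbf n$, acts inside $B(v,R+3)$, and has norm at most $C$.

Subtract from each $o_{v,\mathbf n}$ its mean in $\psi_G$. The sum over $\mathbf n$ is unchanged, because $W_v\psi_G=0$.

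Run Algorithm 1 with the observables $O_{\mathbf n}=\sum_vo_{v,\mathbf n}$ and $\lambda\Pi_S$. They are measured on independent copies, so Lemma S6 and (S10) give
$$\operatorname{Var}\xi\le\sum_{\mathbf n}\langle O_{\mathbf n}^2\rangle+\lambda^2\langle\Pi_S\rangle\le CN\big(1+\langle W\rangle\big).$$
Each round uses at most $\binom{L+2}{2}+1$ copies. Lemma S3 with $\Lambda=CN$ completes the proof. ∎

## A counterexample to the purity conjecture

**Proposition S1.** There are six-qubit pure states whose uniform statistics are shared by a mixed state but by no other pure state.

*Proof.* Consider the five-dimensional space of six-qubit singlets. The squared total spin lies in $\mathcal U$, so any state with the statistics of a singlet is supported on this space. Such states are invariant under global rotations. Their uniform statistics are therefore equivalent to their diagonal in the computational basis.

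A singlet is supported on strings of weight three and has opposite amplitudes on complementary strings. It is thus fixed by the ten numbers $\chi_{ab}=\chi(\{a,b,6\})$, which we index by the edges of the complete graph on $\{1,\dots,5\}$. The collective ladder operators annihilate it, so $\sum_{b\neq a}\chi_{ab}=0$ for each $a$. These equations define a five-dimensional space $E\subset\mathbb R^{10}$, whose complexification is the singlet space.

Let $\mathcal D$ send a real symmetric matrix supported on $E$ to its ten diagonal entries. The orthogonal projector onto $E$ has entries $1/2$, $-1/6$ and $1/6$ for equal, adjacent and disjoint edges. The Gram matrix of the ten diagonal functionals thus has $1/4$ on the diagonal and $1/36$ elsewhere. It is nonsingular, so $\mathcal D$ is onto and $\dim\ker\mathcal D=15-10=5$.

The twelve 5-cycles of the complete graph form six complementary pairs. Each pair gives a vector $c_i\in E$, equal to $+1$ on one cycle and $-1$ on the other. Cycles from different pairs share two or three edges, so $c_i\cdot c_i=10$ and $c_i\cdot c_j=\pm2$ for $i\neq j$. By diagonal dominance of the Gram matrices, any five of the $c_i$ are linearly independent, and so are the six matrices $[c_i]$. All $[c_i]$ have the same diagonal. Hence
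$$\ker\mathcal D=\Big\{\sum_iy_i[c_i]\ :\ \sum_iy_i=0\Big\}.$$

*Uniqueness among pure states.* Let $\psi\in E$ lie outside the twenty subspaces spanned by three of the $c_i$. Suppose that $\phi'+i\phi''$, with $\phi',\phi''\in E$, has the same statistics. Then
$$\Xi=[\phi']+[\phi'']-[\psi]$$
lies in $\ker\mathcal D$ and has rank at most three.

A combination $\sum_iy_i[c_i]$ with $t$ nonzero coefficients has rank $t$ if $t\le5$, and rank at least four if $t=6$. So the range of $\Xi$ is spanned by at most three of the $c_i$, and it does not contain $\psi$. There is thus a vector $v_0\in\ker\Xi$ with $\psi\cdot v_0\ne0$.

If $\Xi\neq0$, it has a negative direction, since it is traceless. Adding a multiple of $v_0$ makes this direction orthogonal to $\psi$, which contradicts $[\psi]+\Xi\succeq0$. Hence $\Xi=0$, and $\phi'+i\phi''$ equals $\psi$ up to a phase.

*Failure among mixed states.* The matrix $\frac16\sum_i[c_i]$ is positive definite on $E$ and has the same diagonal as $[c_1]$. Since $\mathcal D$ is onto, it is an open map. Every $\psi\in E$ close enough to $c_1$ therefore shares its diagonal with a positive definite matrix on $E$.

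Choose such a $\psi$ outside the twenty subspaces above. After normalization, it is unique among pure states and has the same uniform statistics as a state of rank five. ∎
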